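\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ov}{\overline}

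\begin{document}

\title{Computing Linear Equivalences of Special Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes all integral linear equivalences between finitely many special divisors on a modular variety of orthogonal type. It applies to every lattice of signature $(2,n)$, $n\ge1$, over every totally real field, and to every arithmetic group. For a fixed even lattice with $n$ even, we compute the equivalences between divisors $Z(m,\mu)$ in expected time polynomial in $\log m$, given the factorization of~$m$. For odd $n$ there is an additional factor $d^{1/2+\epsilon}$, where $d$ is the squarefree part of~$m$. Conversely, integer factorization reduces to this problem for each even lattice with $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a lattice $\cL$ of signature $(2,n)$ and a subgroup $\Gamma$ of finite index in $\Orth^+(\cL)$. The modular variety $X_\Gamma$ carries special divisors, such as the divisors $Z(m,\mu)$ and their irreducible components (see Section~\ref{sec:reduction}). Given special divisors $D_1,\dots,D_r$, one wants to know the group of linear equivalences
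\[
 \Rel(D_1,\dots,D_r)=\Big\{b\in\ZZ^r : \sum b_iD_i\sim0\Big\}.
\]
Raum \cite[Theorem~1.1]{Ra16} gave an algorithm for the case that $\Gamma$ is the discriminant kernel of $\cL=\cU\oplus\cU(N)\oplus\cL'(-1)$, where $\cU$ is the hyperbolic plane. It determines $\Rel\otimes\QQ$. It computes Fourier expansions up to the largest $m$ that occurs, so its running time is exponential in the number of digits of~$m$. We remove the hypotheses on $\cL$ and $\Gamma$, compute $\Rel$ itself, and determine the complexity of the problem for even $n\ge4$.

\begin{theorem}\label{thm:main}
There is an algorithm that computes a basis of $\Rel(D_1,\dots,D_r)$ from the following input: a totally real field $F$; a lattice $\cL$ over $F$ that has signature $(2,n)$, $n\ge1$, at one real place and is definite at the others; generators of a subgroup $\Gamma\subseteq\Orth^+(\cL)$ of finite index; and special divisors $D_1,\dots,D_r$ on $X_\Gamma$.
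\end{theorem}

The group $\Gamma$ need not be a congruence subgroup, and $X_\Gamma$ may be compact. Even for the lattices of \cite{Ra16} the theorem gives new information. For instance, if $\cL=\cU\oplus\cU\oplus(-4)$, then a multiple of
\[
 D=11\,Z(\tfrac18,1)-Z(\tfrac12,2)
\]
is principal, but $D$ and $2D$ are not (Example~\ref{ex:torsion}).

\subsection{Borcherds products, winding numbers, and curves}

The algorithm of \cite{Ra16} rests on Bruinier's converse theorem \cite{Br14}, by which all relations come from Borcherds products \cite{Bo98}. Converse theorems for further classes of lattices are due to Stein \cite{St23} and Metzler \cite{Me25}. This approach does not lead to Theorem~\ref{thm:main}. It does not determine the character of a Borcherds product, it requires $F=\QQ$, and for $n=1$ the converse theorem is false \cite[Section~8.3]{BO10}.

Our proof uses no modular forms. If $\Gamma$ is an irreducible lattice in a group of real rank two, we read off $\Rel$ from the winding numbers of the relators of $\Gamma$ around the $D_i$ (Section~\ref{sec:winding}). Such intersection numbers go back to Kudla and Millson. They occur in the theta series of Funke and Kudla \cite{FK} and in the cocycles of Darmon, Gehrmann, and Lipnowski \cite{DGL}.

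In the remaining cases $X_\Gamma$ is a finite quotient of a curve or of a product of two curves, and Jacobians intervene. For varieties given by equations, methods as in \cite{Mas88,PTL15} are available. The difficulty is to obtain provably correct equations. In Section~\ref{sec:curves} we certify them by a test on fundamental groups. It exploits the rigidity of Hecke correspondences, which is familiar from the work of Margulis \cite{Mar91} and Mochizuki \cite{Mo98}.

\subsection{Divisors of large discriminant}

For the rest of the introduction, $\cL$ is a fixed even lattice over $\ZZ$ of signature $(2,n)$, and $\Gamma$ is a fixed subgroup of finite index in its discriminant kernel. Implied constants depend on $\cL$, $\Gamma$, and $\epsilon>0$. Probabilistic algorithms always return the correct answer.

\begin{theorem}\label{thm:fast}
Let $n\ge1$. There is a probabilistic algorithm (Algorithm~\ref{alg:fast}) that computes $\Rel\big(Z(m_1,\mu_1),\dots,Z(m_r,\mu_r)\big)$ from the $\mu_i$ and the prime factorizations of the~$m_i$. If $m=\max\{2,m_1,\dots,m_r\}$, and $d$ is the largest of the squarefree parts of the $m_i$, then its expected running time is
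\[
 (r\log 2m)^{O(1)}\quad\text{for even $n$},\qquad
 d^{\frac12+\epsilon}\,(r\log 2m)^{O(1)}\quad\text{for odd $n$}.
\]
\end{theorem}

No unproved hypothesis is used. In Section~\ref{sec:series} we encode the class of $Z(m,\mu)$, torsion included, in the $(m,\mu)$-th coefficients of finitely many modular forms. For this we use Borcherds's embedding trick \cite[Section~8]{Bo98}, as do Howard and Madapusi Pera \cite{HM20}. Single coefficients in integral weight are provided by the algorithm of Couveignes, Edixhoven, and Bruin \cite{EC11,Bn11}. We reduce half-integral weight to integral weight by means of products with theta series. Cohen \cite{Co21} uses such products in the case of Eisenstein series.

\subsection{Lower bounds}

The factorizations in Theorem~\ref{thm:fast} cannot be avoided.

\begin{theorem}\label{thm:factoring}
Let $n\ge3$. Integer factorization reduces in deterministic polynomial time to computing $\Rel$ for divisors $Z(m,\mu)$ with $m$ given in binary. In particular, if $n\ge4$ is even, the two problems are equivalent under probabilistic polynomial time reductions.
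\end{theorem}

Bach, Miller, and Shallit \cite{BMS86} gave a probabilistic reduction of factoring to divisor sums. Shunia \cite{Shu26} obtained a deterministic one from the divisor sums of powers of an integer. Section~\ref{sec:factoring} applies the same mechanism to degrees of special divisors.

For odd $n$ we do not know whether the factor $d^{1/2+\epsilon}$ can be improved. If $\cL=\cU\oplus\cU\oplus(-2)$, the degrees of special divisors include the values $\zeta_K(-1)$ for all real quadratic fields $K$, up to a constant \cite{vdG82}. Even for these we know of no proved bound with a smaller exponent; compare \cite{Co21}. We do not estimate the dependence of our algorithms on $\cL$ and $\Gamma$, and we have not implemented them.

\section{Special divisors and reduction theory}\label{sec:reduction}

Let $F\subset\RR$ be a totally real number field. Let $(V,Q)$ be a quadratic space over $F$ of signature $(2,n)$, $n\ge1$, which is definite at all other real places, and let $\cL\subset V$ be a lattice over the integers of $F$. Choose a connected component $\cD$ of
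\[
 \{z\in V\otimes_F\CC : Q(z)=0,\ \langle z,\ov z\rangle>0\}/\CC^\times,
\]
and write $\Orth^+(\cL)$ for its stabilizer in $\Orth(\cL)$. If $\Gamma\subseteq\Orth^+(\cL)$ has finite index, then $X_\Gamma=\Gamma\backslash\cD$ is a quasi-projective variety.

A vector $\lambda\in V$ with $Q(\lambda)<0$ defines a connected divisor $Z(\lambda)=\lambda^\perp$ on $\cD$. Let $Z_\Gamma(\lambda)$ be the reduced divisor with support $\Gamma Z(\lambda)$. For $0<m\in F$ and a $\Gamma$-stable coset $\mu\in V/\cL$, put
\[
 Z(m,\mu)=\sum_{\lambda\in\mu,\ Q(\lambda)=-m}Z(\lambda).
\]
A \emph{special divisor} is an integral linear combination of divisors of these two kinds. We write $D\sim0$ if $D$ is the divisor on $\cD$ of a rational function on $X_\Gamma$. For pullbacks of Weil divisors on $X_\Gamma$ this is the usual linear equivalence.

We freely use the standard algorithms for semialgebraic sets over the real algebraic numbers \cite{BPR06}. They decide emptiness, and they compute connected components, paths, and triangulations. Hence they also compute winding numbers, presentations of fundamental groups, and the maps between these groups.

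The next proposition is effective reduction theory in the manner of Grunewald and Segal \cite{GS80}. We include a proof of the form that we need.

\begin{proposition}\label{prop:reduction}
Given generators of $\Gamma$, one can decide membership in $\Gamma$ and compute a finite presentation of $\Gamma$. One can list the $\Gamma$-orbits in $\{\lambda\in\mu:Q(\lambda)=-m\}$, and decide whether two vectors of negative norm lie in the same orbit.
\end{proposition}

\begin{proof}
We may assume that membership is decidable. Indeed, this is clear for $\Orth^+(\cL)$, and once that group has a presentation, it follows for $\Gamma$ by coset enumeration.

Identify $\cL$ with $\ZZ^N$. For $z\in\cD$, let $P_z$ be the positive definite form on $\cL\otimes_\ZZ\RR$ that is the majorant of $Q$ attached to $z$ at the first place, and $|Q|$ at the others. Let $\frakS$ be an open Siegel domain whose $\mathrm{GL}_N(\ZZ)$-translates cover the cone of positive definite forms, and write $P[h]$ for $P\circ h$.

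For $d\ge1$, the set $T_d$ of $h\in d^{-1}\rmM_N(\ZZ)$ with $\det h=\pm1$ and $\frakS[h]\cap\frakS\ne\emptyset$ is finite \cite{Si40}, and it is computable. To see this, let $P$ and $P'=P[h]$ lie in $\frakS$. Both are comparable to the diagonal form whose entries $a_i$ are the successive minima of $P$. Moreover, $P'_{lj}\ll a_l$ and $(P^{-1})_{ik}\ll a_k^{-1}$. Since $P=P'[h^{-1}]$ and $h^{-1}$ has bounded denominators, we have $(h^{-1})_{lk}\ll(h^{-1})_{lk}^2\ll a_k/a_l$. Thus $h=P^{-1}(h^{-1})^{\mathrm{tr}}P'$ has bounded entries, and all constants are explicit.

The semialgebraic sets $U_g=\{z\in\cD:P_z[g]\in\frakS\}$, $g\in\mathrm{GL}_N(\ZZ)$, form a locally finite open cover of $\cD$ with $\gamma U_g=U_{\gamma g}$. They are nonempty for only finitely many cosets $\Gamma g$. For $F=\QQ$ this is the finiteness of the number of reduced integral forms of given determinant \cite{Si40}. For $F\ne\QQ$ it holds because $X_\Gamma$ is compact. If $U_g$ meets $U_{g'}$, then $g^{-1}g'\in T_1$. As $\cD$ is connected, we find all these cosets by starting from one and passing to neighbors until no new coset appears.

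Consider the nerve of the cover by the connected components of the $U_g$. It is simply connected, since $\cD$ is. The group $\Gamma$ acts freely on its vertices, and we can list the finitely many orbits of simplices. This gives a presentation \cite{Bro84}.

Let $\lambda\in\mu$ have norm $-m$. If $z\in Z(\lambda)\cap U_g$, the reflection $\sigma_\lambda$ preserves $P_z$. Hence $g^{-1}\sigma_\lambda g\in T_d$ for an explicit $d$ that depends only on $m$ and $\mu$. So we can list, modulo~$\Gamma$, all pairs $(g,\lambda)$ with $Z(\lambda)\cap U_g\neq\emptyset$. Join $(g,\lambda)$ to $(g',\lambda)$ if $g^{-1}g'\in T_1$. Since $Z(\lambda)$ is connected, the components of the finite quotient graph correspond to the $\Gamma$-orbits of vectors $\lambda$. The last assertion follows by scaling both vectors into $\cL$.
\end{proof}

In particular, we can write any special divisor in terms of the $Z_\Gamma(\lambda)$.

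\section{Computing linear equivalences by winding numbers}\label{sec:winding}

In this section, either $n\ge3$, or $n=2$ and $\det V$ is not a square in $F$. Then $\mathrm{SO}(V)$ is almost simple over $F$ and has real rank two. By Margulis's normal subgroup theorem \cite[Chapter~IV]{Mar91}, every subgroup of finite index in $\Gamma$ has finite abelianization.

Fix $e\in V$ with $Q(e)>0$. The function $\ell_\lambda(z)=\langle z,\lambda\rangle/\langle z,e\rangle$ is holomorphic on $\cD$ and has divisor $Z(\lambda)$. For a special divisor $D=\sum c_\lambda Z(\lambda)$ and a loop $p$ that avoids its support, put
\[
 w(p,D)=\sum_\lambda\frac{c_\lambda}{2\pi i}\int_p d\log\ell_\lambda\in\ZZ.
\]
This sum is finite, and it is computable if $p$ is semialgebraic. Indeed, fix $z_0\in\cD$ and choose $R$ such that $p$ lies in $K=\{z:P_{z_0}\le R P_z\}$. The set $K$ is compact and contracts to $z_0$ along geodesics. Only those $\lambda$ contribute for which $Z(\lambda)$ meets $K$. They satisfy $P_{z_0}(\lambda)\le R\sum_{\sigma:F\to\RR}|\sigma Q(\lambda)|$, so we can list them by Proposition~\ref{prop:reduction}. If $f$ is a meromorphic function on $\cD$ with divisor $D$, then on $K$ it is a unit times a finite product of powers of the $\ell_\lambda$. Therefore
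\begin{equation}\label{eq:argument}
 w(p,D)=\frac1{2\pi i}\int_p d\log f.
\end{equation}

\begin{algorithm}\label{alg:winding}
Under the assumptions of this section, the following algorithm computes $\Rel(D_1,\dots,D_r)$.
\begin{enumerate}[1:]
\item Compute a presentation $\Gamma=\langle s_1,\dots,s_t\mid R_1,\dots,R_u\rangle$. Let $S_{ij}$ be the exponent sum of $s_j$ in $R_i$.
\item Let $\cD^\circ\subset\cD$ be the complement of the supports of the $D_l$. Choose $z_0\in\cD^\circ$ and semialgebraic paths $p_j$ in $\cD^\circ$ from $z_0$ to $s_jz_0$.
\item For each $i$, concatenate translates of the paths $p_j^{\pm1}$ as prescribed by the word $R_i$. This gives a loop $p(R_i)$. Compute $W_{il}=w(p(R_i),D_l)$.
\item Return a basis of $\{b\in\ZZ^r: Wb\in S\,\ZZ^t\}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness and termination of Algorithm~\ref{alg:winding}]
The set $\cD^\circ$ is connected, and the components of the $D_l$ that meet a given compact semialgebraic set can be listed. So all steps are effective. Put $D=\sum b_lD_l$.

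Suppose that $D$ is the divisor of a $\Gamma$-invariant function $f$. Then $x_j=\frac1{2\pi i}\int_{p_j}d\log f$ is an integer, and it does not change when $p_j$ is translated by $\Gamma$. By \eqref{eq:argument}, $Wb=Sx$.

Conversely, suppose that $Wb=Sx$ with $x\in\ZZ^t$. Let $\Pi$ be the group of pairs $(\gamma,p)$, where $\gamma\in\Gamma$ and $p$ is a homotopy class of paths in $\cD^\circ$ from $z_0$ to $\gamma z_0$. It is an extension of $\Gamma$ by $\pi_1(\cD^\circ)$. The homomorphism $w(\,\cdot\,,D):\pi_1(\cD^\circ)\to\ZZ$ is invariant under conjugation by $\Pi$. Pushing out along it gives a central extension of $\Gamma$ by $\ZZ$. In this extension, the word $R_i$ evaluated at the elements $(s_j,p_j)$ equals $(Wb)_i$. Changing these elements by $-x_j$, we obtain a splitting. Hence $w(\,\cdot\,,D)$ extends to a homomorphism $h:\Pi\to\ZZ$.

Choose a torsion free normal subgroup $\Gamma'\subseteq\Gamma$ of finite index and a smooth projective compactification $\ov Y$ of $Y=\Gamma'\backslash\cD$. Since $\pi_1(\ov Y)$ is a quotient of $\Gamma'$, we have $H^1(\ov Y,\ZZ)=0$. By Hodge theory, $\Pic(\ov Y)$ embeds into $H^2(\ov Y,\ZZ)$. Put $Y^\circ=\Gamma'\backslash\cD^\circ$, and consider the exact sequence
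\[
 0\longrightarrow H^1(Y^\circ,\ZZ)\xrightarrow{\ \mathrm{res}\ }\bigoplus_E\ZZ E\longrightarrow H^2(\ov Y,\ZZ),
\]
where $E$ runs through the prime divisors in $\ov Y\setminus Y^\circ$. The restriction of $h$ to $\pi_1(Y^\circ)\subseteq\Pi$ is a class in $H^1(Y^\circ,\ZZ)$. Its residue is homologically trivial, so it is the divisor of a rational function $f$ on $\ov Y$. Evaluating $h$ on small loops shows that $f$ has divisor $D$ on $\cD$.

It remains to see that $f$ is $\Gamma$-invariant. Since $\mathrm{res}$ is injective, $\frac1{2\pi i}d\log f$ represents the class of $h$. This class is $\Gamma$-invariant. Hence for $\gamma\in\Gamma$ the function $(f\circ\gamma)/f$ has trivial divisor on $\ov Y$ and is a constant $\chi(\gamma)$. Now
\[
 h'(\gamma,p)=\frac1{2\pi i}\int_pd\log f
\]
is a homomorphism $\Pi\to\CC$. It agrees with $h$ on a subgroup of finite index, so $h'=h$. We conclude that $\chi(\gamma)=\exp(2\pi i\,h(\gamma,p))=1$.
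\end{proof}

\section{Curves and products of curves}\label{sec:curves}

Now suppose that $n=1$, or that $n=2$ and $\det V$ is a square. There is a quaternion algebra $\cB$ over $F$, split at the given real place and ramified at the others, such that $Q$ is a negative multiple of the reduced norm on the trace zero elements of $\cB$ (if $n=1$) or on $\cB$ (if $n=2$). Let $G\subset\mathrm{PSL}_2(\RR)$ be the image of the elements of positive norm. We have $\cD=\HS^n$. The elements of $\Gamma$ act by elements of $G^n$, possibly composed with the interchange of the two factors. A vector $\lambda$ with $Q(\lambda)<0$ defines an element of $G$. If $n=1$, it is an involution with fixed point $Z(\lambda)$. If $n=2$, then $Z(\lambda)=\{(\lambda\tau,\tau):\tau\in\HS\}$.

A \emph{diagram} is a finite connected directed graph with the following data. Each vertex $v$ has a torsion free arithmetic group $\Gamma_v\subset G$, given with a presentation and a membership test. Each edge $e:v\to w$ has an element $g_e\in G$ with $g_e\Gamma_vg_e^{-1}\subseteq\Gamma_w$. Some vertices have one distinguished loop $e$, for which $g_e$ is an involution. A diagram defines curves $C_v=\Gamma_v\backslash\HS$, a finite \'etale map for each edge, and, for each distinguished loop, the point of $C_v$ below the fixed point of $g_e$.

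\begin{proposition}\label{prop:models}
Given a diagram, one can compute a system of curves, maps, and points over $\ov\QQ\subset\CC$ that is isomorphic to the system defined by the diagram or to its complex conjugate.
\end{proposition}

\begin{proof}
Choose a vertex $v_0$ and an elliptic element $g\in G$ of infinite order. Add a vertex with group $\Gamma_{v_0}\cap g^{-1}\Gamma_{v_0}g$, and two edges $e_1,e_2$ from it to $v_0$ with $g_{e_1}=1$ and $g_{e_2}=g$. Here and below, subgroups of finite index are presented by the Reidemeister--Schreier method.

A \emph{candidate} consists of
\begin{enumerate}[(i)]
\item smooth connected algebraic curves $C'_v$ with base points $x_v$;
\item for each edge $e:v\to w$, a finite \'etale map $f_e:C'_v\to C'_w$ and a path from $f_e(x_v)$ to $x_w$, which is constant if $e$ is distinguished;
\item isomorphisms $\rho_v:\pi_1(C'_v,x_v)\to\Gamma_v$ that send loops around punctures to parabolic elements and satisfy $\rho_w(f_{e*}\gamma)=g_e\rho_v(\gamma)g_e^{-1}$.
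\end{enumerate}
The curves $C_v$ form a candidate over $\CC$. Spread out these curves, together with their punctures, base points, and maps, to a smooth family over an irreducible $\ov\QQ$-variety. Transporting the paths and the $\rho_v$ to the fiber over a $\ov\QQ$-point gives a candidate over $\ov\QQ$. Candidates over $\ov\QQ$ can be enumerated, because fundamental groups are computable and isomorphisms of finitely presented groups can be enumerated. So a search finds one. We show that every candidate solves the problem.

The map $\rho_v$ matches the punctures of $C'_v$ with all cusps of $\Gamma_v$. Indeed, if $C'_v$ is compact, then $\Gamma_v$ is not free and has no cusps. Otherwise, distinct punctures go to distinct cusps, and the loops around the punctures have sum zero in homology. But any proper subset of the cusps of $C_v$ gives independent homology classes.

Uniformize $C'_v=\Gamma'_v\backslash\HS$, and lift $f_e$ to $g'_e\in\mathrm{PSL}_2(\RR)$ such that $f_{e*}$ is conjugation by $g'_e$. An isomorphism of Fuchsian lattices that matches the parabolic elements is induced by a homeomorphism of the circle $\partial\HS$ (Fenchel--Nielsen; see \cite{Tu85}). So there are homeomorphisms $h_v$ with $\rho_v(\gamma)=h_v\gamma h_v^{-1}$. By (iii), the map $h_v^{-1}g_e^{-1}h_wg'_e$ commutes with $\Gamma'_v$. It therefore fixes all attracting fixed points of $\Gamma'_v$, which are dense. Thus
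\begin{equation}\label{eq:boundary}
 h_wg'_e=g_eh_v.
\end{equation}
For $e_1$ and $e_2$ this gives $h_{v_0}^{-1}gh_{v_0}=g'_{e_2}(g'_{e_1})^{-1}$. The right hand side is a M\"obius transformation without fixed points on $\partial\HS$, so it is elliptic. A homeomorphism of the circle that conjugates an irrational rotation to a rotation is itself a rotation or a reflection. Hence $h_{v_0}\in\mathrm{PGL}_2(\RR)$.

By \eqref{eq:boundary} and connectedness, all $h_v$ lie in $\mathrm{PGL}_2(\RR)$ and have the same orientation. They induce maps $C'_v\to C_v$ that are all biholomorphic or all antibiholomorphic, and that are compatible with the edges. If $e$ is distinguished, then $g'_e$ fixes a lift of $x_v$. By \eqref{eq:boundary}, $h_v$ sends this lift to the fixed point of $g_e$.
\end{proof}

The following lemma is well known; compare \cite{Mas88,PTL15}.

\begin{lemma}\label{la:equations}
Let $\ov Y$ be a smooth projective curve over $\ov\QQ$, or a product of two such curves. Given divisors $E_1,\dots,E_s$ on $\ov Y$, one can compute a basis of the group $R$ of those $b\in\ZZ^s$ for which $\sum b_iE_i$ is principal, and a function with that divisor for each basis element.
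\end{lemma}

\begin{proof}
By computing Riemann--Roch spaces, we can decide whether a given $b$ lies in $R$ and find the function. Let $\ov Y$ be a curve. By linear algebra we may assume that all $E_i$ have degree zero. Enumerating elements of $R$ gives lower bounds for its rank. The N\'eron--Tate pairings of the $E_i$ can be approximated to any precision (see, for example, \cite{BHM20}), and nonzero minors of their Gram matrix give upper bounds. The bounds eventually agree. We then know a subgroup $R'\subseteq R$ of finite index, and we test the finitely many cosets of $R'$ in $\ZZ^s\cap\QQ R'$.

Let $\ov Y$ be a product. By the Hodge index theorem, $\sum b_iE_i$ is numerically trivial if and only if its intersection numbers with an ample divisor and with all $E_j$ vanish. These are computable linear conditions. A numerically trivial class is a sum of pullbacks of degree zero classes from the two factors. It vanishes if and only if its restrictions to one fiber of each projection do. This reduces the problem to curves.
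\end{proof}

\begin{algorithm}\label{alg:curves}
Under the assumptions of this section, the following algorithm computes $\Rel\big(Z_\Gamma(\lambda_1),\dots,Z_\Gamma(\lambda_r)\big)$ for $r\ge1$.
\begin{enumerate}[1:]
\item Let $\Gamma'$ be the kernel of the action of $\Gamma$ on $\cL/3\cL$, viewed as a subgroup of $\mathrm{Aut}(\cD)$. For $1\le j\le n$, let $\Gamma_j$ be its intersection with the $j$-th factor of $G^n$.
\item Form a diagram with vertices $\Gamma_j$ and with an edge for each of the $n$ components in $G$ of each generator of $\Gamma$. For each $i$, add a vertex with group $\Gamma_n\cap\lambda_i^{-1}\Gamma_1\lambda_i$ and an edge $1$ from it to $\Gamma_n$. At this vertex, also add a distinguished loop $\lambda_i$ if $n=1$, and an edge $\lambda_i$ to $\Gamma_1$ if $n=2$.
\item Apply Proposition~\ref{prop:models}. Obtain the product $\ov Y$ of the smooth completions of the curves $\Gamma_j\backslash\HS$, the finite group $H$ of automorphisms of $\ov Y$ induced by $\Gamma$, and the closures of the images of the $Z(\lambda_i)$. Let $E_i$ be the reduced $H$-orbit of the $i$-th closure, and let $B_1,\dots,B_t$ be the reduced $H$-orbits of boundary divisors.
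\item By Lemma~\ref{la:equations}, compute the group $R$ of pairs $(b,c)$ such that $\sum b_iE_i+\sum c_jB_j$ is the divisor of a function $f_{b,c}$.
\item Compute the kernel of the homomorphism $R\to\mathrm{Hom}(H,\CC^\times)$ that sends $(b,c)$ to $h\mapsto(f_{b,c}\circ h)/f_{b,c}$. Return its projection to $\ZZ^r$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness and termination of Algorithm~\ref{alg:curves}]
The group $\prod_j\Gamma_j$ is torsion free and normal in the image of $\Gamma$. It has finite index, since that image is commensurable with the $n$-th power of an arithmetic subgroup of $G$. So all steps are effective. The map $\cD\to\ov Y$ is \'etale, and hence $E_i$ pulls back to $Z_\Gamma(\lambda_i)$. Rational functions on $X_\Gamma$ are the same as $H$-invariant rational functions on $\ov Y$. Such a function has divisor $\sum b_iZ_\Gamma(\lambda_i)$ on $\cD$ if and only if it is a constant multiple of some $f_{b,c}$. Finally, the result does not change if the whole system is replaced by its complex conjugate.
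\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Express the $D_i$ in terms of divisors $Z_\Gamma(\lambda)$ by Proposition~\ref{prop:reduction}. Then apply Algorithm~\ref{alg:winding} or Algorithm~\ref{alg:curves}.
\end{proof}

\section{Special divisors and vector valued modular forms}\label{sec:series}

From now on, $F=\QQ$, the lattice $\cL$ is even, and $\Gamma$ acts trivially on $\cL^\#/\cL$. Put $k=1+\frac n2$. Let $\cI$ be the set of pairs $(m,\mu)$ with $\mu\in\cL^\#/\cL$ and $0\le m\in\ZZ-Q(\mu)$. For $\kappa\in k+2\ZZ$, let $\rmM_\kappa$ be the group of holomorphic modular forms
\[
 g=\sum_{(m,\mu)\in\cI}a_g(m,\mu)\,q^m\frake_\mu
\]
of weight $\kappa$ for the dual Weil representation $\check\rho_\cL$ that have integral coefficients. It spans the complex space of such forms \cite{McG03}. We only need bases of $\rmM_{k+12}$ and $\rmM_{k+24}$. They can be computed by the method of \cite{Ra16}, integrality being checked with Sturm's bound.

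Let $\Pic(\Gamma)$ be the group of $\Gamma/\Gamma'$-equivariant algebraic line bundles on $\Gamma'\backslash\cD$, where $\Gamma'$ is a neat normal subgroup of finite index. A special divisor $D$ has trivial class in $\Pic(\Gamma)$ if and only if $D\sim0$. Let $\omega$ be the bundle of modular forms of weight one. Put $Z(0,0)=-\omega$ and $Z(0,\mu)=0$ for $\mu\ne0$, and consider the formal series
\[
 \Phi=\sum_{(m,\mu)\in\cI}Z(m,\mu)\,q^m\frake_\mu
\]
with coefficients in $\Pic(\Gamma)$.

A finitely supported function $b:\cI\to\ZZ$ defines the linear form $g\mapsto\sum b(m,\mu)a_g(m,\mu)$. Every linear form $\rmM_\kappa\to\ZZ$ arises in this way, because a form whose coefficients are all divisible by a prime $p$ lies in $p\rmM_\kappa$. Therefore $\rmM_\kappa\otimes\Pic(\Gamma)$ embeds into the group of formal series. Its image consists of the series annihilated by every $b$ that annihilates $\rmM_\kappa$.

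\begin{lemma}\label{la:embedding}
The series $E_4^3\Phi$ and $24\Delta\Phi$ lie in $\rmM_{k+12}\otimes\Pic(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a positive definite even unimodular lattice of rank $24$, with theta series $\theta_\Lambda=\sum r(j)q^j$. We show that $\theta_\Lambda\Phi\in\rmM_{k+12}\otimes\Pic(\Gamma)$. This suffices, since $E_4^3$ is the theta series of $E_8^3$, and $24\Delta$ is the difference of the theta series of the lattices with root systems $A_2^{12}$ and $A_1^{24}$.

Suppose that $b$ annihilates $\rmM_{k+12}$. By Serre duality \cite[Theorem~3.1]{Bo99}, there is a weakly holomorphic form of weight $2-k-12$ and type $\rho_\cL$ whose coefficient at $q^{-m}\frake_\mu$ is $b(m,\mu)+b(m,-\mu)$ for all $m\ge0$. Apply \cite[Theorem~13.3]{Bo98} to this form and to $\widehat\cL=\cL\oplus\Lambda(-1)$. We obtain a meromorphic modular form $\Psi$ for the discriminant kernel of $\widehat\cL$. It has weight $b(0,0)$, some character, and divisor $\sum_{m>0}b(m,\mu)\widehat Z(m,\mu)$.

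The lattice $\widehat\cL$ splits $\cU\oplus\cU$ by \cite[Corollary~1.13.5]{Ni79}. For an even lattice that splits $\cU\oplus\cU$ and contains a unimodular sublattice of rank at least six, the only nontrivial character of the discriminant kernel is $\det$ \cite[Theorem~1.7]{GHS09}. Choose $\lambda\in\cU$ with $Q(\lambda)=-1$. The order of $\Psi$ along $\lambda^\perp$ is $2\sum_{t\ge1}b(t^2,0)$. As it is even, $\Psi$ is invariant under $\sigma_\lambda$. So the character of $\Psi$ is trivial.

Let $\Psi'$ be the restriction of
\[
 \Psi(z)\prod_{0\ne\nu\in\Lambda(-1)}\langle z,\nu\rangle^{-b(-Q(\nu),0)}
\]
to the cone over $\cD$. For $\lambda\in\cL^\#$, the divisor $(\lambda+\nu)^\perp$ contains $\cD$ if $\lambda=0$, cuts out $Z(\lambda)$ if $Q(\lambda)<0$, and misses $\cD$ otherwise. Hence $\Psi'$ is a nonzero meromorphic modular form for $\Gamma$ with trivial character. Its weight and divisor are
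\[
 \sum_{j\ge0}r(j)\,b(j,0)\qquad\text{and}\qquad\sum_{(m,\mu)}b(m,\mu)\sum_{0\le j<m}r(j)\,Z(m-j,\mu).
\]
It is an algebraic section, also for small $n$. Indeed, $\Psi$ is algebraic by the Koecher principle. At neat level, $\Psi'$ is obtained from the leading term of $\Psi$ along an unramified algebraic map of modular varieties, whose normal bundle is algebraically isomorphic to $\omega^{-1}\otimes\Lambda$; compare \cite{HM20}. The relation in $\Pic(\Gamma)$ given by $\Psi'$ says that $b$ annihilates $\theta_\Lambda\Phi$.
\end{proof}

\begin{proposition}\label{prop:forms}
One can compute holomorphic modular forms $\phi_1,\dots,\phi_s$ of type $\check\rho_\cL$ with integral coefficients such that, for certain $\xi_j\in\Pic(\Gamma)$,
\[
 Z(m,\mu)=\sum_{j=1}^s a_{\phi_j}(m,\mu)\,\xi_j\qquad\text{for all }(m,\mu)\in\cI.
\]
For each $j$, either $\phi_j$ has weight $k$ and constant term in $\ZZ\frake_0$, or it has weight at least $k+12$ and $\xi_j$ is torsion.
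\end{proposition}

\begin{proof}
Consider the map of free abelian groups
\[
 \delta:\rmM_{k+12}^2\longrightarrow\rmM_{k+24}\oplus\bigoplus_{\mu\ne0}\ZZ,\qquad
 (g,g')\longmapsto\big(24\Delta g-E_4^3g',\ (a_g(0,\mu))_{\mu\neq0}\big).
\]
By the Smith normal form, we find a basis $(g_j,g'_j)$ of the source such that $\delta(g_j,g'_j)=d_jh_j$, where $d_j\ge0$ and the $h_j$ with $d_j\ne0$ are part of a basis of the target. By Lemma~\ref{la:embedding} we can write
\[
 (E_4^3\Phi,\,24\Delta\Phi)=\sum_j(g_j,g'_j)\otimes\xi_j.
\]
This element lies in the kernel of $\delta\otimes1$, so $d_j\xi_j=0$. Since $E_4$ is a unit in $\ZZ[[q]]$, it suffices to find forms $\phi_j$ with $E_4^3\phi_j\equiv g_j\pmod{d_j}$.

If $d_j=0$, put $\phi_j=g_j/E_4^3=g'_j/(24\Delta)$. The second expression shows that $\phi_j$ is holomorphic on $\HS$. The first shows that it lies in $\rmM_k$ and has constant term in $\ZZ\frake_0$.

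If $d_j\ne0$, choose a modular form $E$ of level one and weight $w\in12\ZZ_{>0}$, with integral coefficients, such that $E\equiv1\pmod{24d_j}$. By the von Staudt--Clausen theorem, a multiple of an Eisenstein series will do. Write $E=\sum_i c_iE_4^{w/4-3i}\Delta^i$ with $c_i\in\ZZ$. Since $E_4\equiv1\pmod{24}$, we have $24\mid c_i$ for $i\ge1$. Thus $E=E_4^3A+24\Delta A'$ for forms $A,A'$ of weight $w-12$ with integral coefficients. Put $\phi_j=Ag_j+A'g'_j\in\rmM_{k+w}$. From $E_4^3g'_j\equiv24\Delta g_j$ we get $E_4^3\phi_j\equiv Eg_j\equiv g_j\pmod{d_j}$.
\end{proof}

The forms of higher weight cannot be omitted.

\begin{example}\label{ex:torsion}\upshape
Let $\Gamma$ be the discriminant kernel of $\cU\oplus\cU\oplus(-4)$. In the notation of \cite{GN98},
\[
 51\phi_{0,2}-2\phi_{0,1}^2=-2\zeta^2+11\zeta+11\zeta^{-1}-2\zeta^{-2}+O(q)
\]
is a weak Jacobi form of weight $0$ and index $2$. Its Borcherds lift $\Psi$ has weight zero and divisor $D=11Z(\frac18,1)-Z(\frac12,2)$. So the coefficients of $D$ annihilate $\rmM_{5/2}$, and a multiple of $D$ is principal. The Weyl vector contributes the factor $q^{(22-4)/24}=q^{3/4}$ to $\Psi$. Hence $\tau\mapsto\tau+1$ multiplies $\Psi$ by $-i$. Since all units on $X_\Gamma$ are constant, neither $D$ nor $2D$ is principal.
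\end{example}

\section{Computing single Fourier coefficients}\label{sec:coefficients}

\begin{theorem}[Bruin \cite{Bn11}, extending \cite{EC11}]\label{thm:bruin}
Fix a modular form $f$ of positive integral weight for $\Gamma_1(N)$ with coefficients in a number field. There is a probabilistic algorithm that computes the $m$-th coefficient of $f$ from the factorization of $m$ in expected time polynomial in $\log m$.
\end{theorem}

The Riemann hypothesis enters \cite{Bn11} only when the weight or the level varies, in order to supply primes of small norm in the Hecke fields. For a fixed form it is not needed.

For $\kappa\in\frac12\ZZ$, let $\cM_\kappa$ be the union of the spaces $M_\kappa(\Gamma(N))$, $4\mid N$, with the multiplier system of $\vartheta^{2\kappa}$, where $\vartheta=\sum_{b\in\ZZ}q^{b^2}$. It contains the components of all forms of weight $\kappa$ for Weil representations. By \cite{SS77}, $\cM_{1/2}$ is spanned by series $\sum_b c(b)q^{tb^2}$ with $c$ periodic and $0<t\in\QQ$. We call the series $\sum_b c(b)\,b\,q^{tb^2}$ unary theta series of weight $\frac32$.

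\begin{lemma}\label{la:green}
If $\kappa\in\frac12+\ZZ$ and $\kappa\ge\frac52$, then $\cM_\kappa$ is spanned by products $\theta f$ with $\theta\in\cM_{1/2}$ and $f\in\cM_{\kappa-1/2}$.
\end{lemma}

\begin{proof}
We use Green's lemma \cite[Theorem~4.e.1]{Gr84}. If $A$ and $A'$ are line bundles on a smooth projective curve, $A$ has no base points, and $h^1(A'\otimes A^{-1})\le h^0(A)-2$, then $H^0(A)\otimes H^0(A')\to H^0(A\otimes A')$ is surjective.

Let $A$ be the bundle of forms of weight $\frac12$ on $X(N)$, $4\mid N$, and let $A'=A^{2\kappa-1}$. The sections $\vartheta(\tau)$ and $\vartheta(\tau/4)$ span an irreducible representation of $\mathrm{Mp}_2(\ZZ)$, and $\vartheta$ has no zero on $\HS\cup\{\infty\}$. So their span has no base point and contains no nonzero cusp form. Since $A^4=\Omega^1(\text{cusps})$, Serre duality gives $h^1(A^{2\kappa-2})=\dim S_{3-\kappa}(\Gamma(N))$. This is at most $h^0(A)-2$ if $\kappa=\frac52$, and zero if $\kappa\ge\frac72$.
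\end{proof}

In weight $\frac32$ we use the Rankin--Selberg integral of Shimura \cite{Sh73} instead.

\begin{lemma}\label{la:threehalves}
Let $W$ be the span of the unary theta series of weight $\frac32$ and of the products $\theta f$ with $\theta\in\cM_{1/2}$ and $f\in\cM_1$. Then $W$ contains all cusp forms in $\cM_{3/2}$.
\end{lemma}

\begin{proof}
The space $W$ is stable under the metaplectic cover of $\mathrm{GL}_2^+(\QQ)$, and hence under rescaling of $\tau$, traces, and Hecke operators. It suffices to show that it contains each space $S=S_{3/2}(N,\chi)$. Suppose not. Then there is $0\ne g=\sum a(l)q^l\in S$ that is orthogonal to $W\cap S$ and satisfies $g|T(p^2)=\lambda_pg$ for all $p\nmid N$. Since $g$ is orthogonal to the unary theta series, the $\lambda_p$ are the eigenvalues of a cuspidal newform $g^*$ of weight two \cite{Sh73,Ci83}. Let $t$ be minimal with $a(t)\ne0$. By the Hecke relations, $p^2\nmid t$ for $p\nmid N$.

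By \cite{Ro84}, there is an even Dirichlet character $\psi$ with $L(1,g^*\otimes\psi)\ne0$. View it as a character modulo a multiple $u$ of $Nt$. The Euler factors that this removes do not vanish at $s=1$. The character $\eta=\chi\psi\big(\frac{-t}{\cdot}\big)$ is odd, and \cite[Corollary~1.8]{Sh73} gives
\[
 \sum_{b\ge1}a(tb^2)\psi(b)\,b^{-s}=a(t)\,\frac{L(s,g^*\otimes\psi)}{L(s,\eta)}.
\]
Put $\theta=\sum_{b\ge1}\ov\psi(b)q^{tb^2}$. Let $E(\tau,s)$ be the Eisenstein series of weight one and character $\eta$ for $\Gamma_0(4u^2t)$ that is obtained by averaging $y^s$. For large real $s$, unfolding shows that $\langle g,\theta E(\,\cdot\,,s)\rangle$ is a nonzero constant times
\[
 \frac{\Gamma(s+\frac12)}{(4\pi t)^{s+1/2}}\;a(t)\,\frac{L(1+2s,g^*\otimes\psi)}{L(1+2s,\eta)}.
\]
Both sides continue analytically to $s=0$, where the last expression is nonzero. By Hecke, $E(\tau,0)$ is a holomorphic modular form. Hence the trace $w$ of $\theta E(\,\cdot\,,0)$ to $M_{3/2}(N,\chi)$ lies in $W$ and satisfies $\langle g,w\rangle\ne0$.

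For a prime $p\equiv1\pmod{8N}$, the operator $T(p^2)$ is self-adjoint and multiplies the constant terms at all cusps by $1+p$. So $w'=w|T(p^2)-(1+p)w$ lies in $W\cap S$. But $\langle g,w'\rangle=(\lambda_p-1-p)\langle g,w\rangle\ne0$, because $|\lambda_p|\le2\sqrt p$. This contradicts the choice of $g$.
\end{proof}

The spaces in both lemmas are spanned by forms with algebraic coefficients, and identities between such forms can be checked on finitely many coefficients. So for a given form, a decomposition can be found by a finite search.

\begin{proposition}\label{prop:coefficients}
Let $\phi$ be one of the forms in Proposition~\ref{prop:forms}. Given the factorization of $m\ge2$, one can compute $a_\phi(m,\mu)$ in expected time $(\log 2m)^{O(1)}$ if $n$ is even, and $d^{1/2+\epsilon}(\log 2m)^{O(1)}$ if $n$ is odd. Here $d$ is the squarefree integer in the square class of $m$.
\end{proposition}

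\begin{proof}
Let $N$ be four times the level of $\cL$. The rescaled components $\phi_\mu(N\tau)$ are modular forms for $\Gamma_1(N^2)$, and their span is stable under $\Gamma_0(N^2)$. For even $n$, Theorem~\ref{thm:bruin} applies. Let $n$ be odd, and let $\kappa$ be the weight of $\phi$. We first prove the bound $O(m^{1/2+\epsilon})$.

Suppose that $\kappa\ge\frac52$ or that $\phi$ is a cusp form. Coefficients of unary theta series are explicit. By Lemmas~\ref{la:green} and~\ref{la:threehalves}, it remains to evaluate a bounded number of sums $\sum_bc(b)\,a_f(m-tb^2)$, where $f$ is a fixed form of integral weight. Each has $O(m^{1/2})$ terms. We factor $m-tb^2$ in expected time $O(m^\epsilon)$ by \cite{Di81}, and apply Theorem~\ref{thm:bruin}.

In the remaining case $n=1$, $\kappa=\frac32$, and the constant term of $\phi$ is a nonzero multiple of $\frake_0$. Then $\cL$ is anisotropic. Otherwise it would be commensurable with $\cU\oplus(2t)$ for some $t>0$. Transferring the theta series of $(2t)$ through a common sublattice gives a holomorphic form of weight $\frac12$ and type $\rho_\cL$ with positive constant term at $\frake_0$. Its pairing with $\phi$ would be a nonzero modular form of weight two and level one.

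So $X_\Gamma$ is a compact curve, and there is a degree map $\Pic(\Gamma)\to\QQ$ with $\deg\omega\ne0$. By Proposition~\ref{prop:forms}, $\deg\Phi$ is a form of weight $\frac32$. Thus $\phi$ is the sum of a cusp form and a multiple of $\deg\Phi$, and the multiple is determined by finitely many coefficients. Now $\deg Z(m,\mu)$ counts the vectors $\lambda\in\mu$ of norm $-m$ for which $Z(\lambda)$ lies in a fixed compact Dirichlet polygon, with the usual weights on its boundary. These vectors have coordinates $O(m^{1/2})$. In an orthogonal basis they give integral solutions of
\[
 a_1x_1^2+a_2x_2^2=a_3x_3^2-a_4m
\]
with fixed positive integers $a_i$. For each $x_3$ we factor the right hand side. Modular square roots and reduction of binary forms then give the $O(m^\epsilon)$ solutions $(x_1,x_2)$ in expected time $O(m^\epsilon)$. This proves the bound $O(m^{1/2+\epsilon})$ in all cases.

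Finally we remove the square part. Decompose the $\phi_\mu(N\tau)$ according to characters $\chi$, and let $\mathcal H$ be the module that they generate under all $T(p^2)$. Recall from \cite[Theorem~1.7]{Sh73} that the $l$-th coefficient of $g|T(p^2)$ is
\[
 a_g(p^2l)+\chi(p)\Big(\frac{(-1)^{\kappa-1/2}\,l}{p}\Big)p^{\kappa-\frac32}a_g(l)+\chi(p^2)p^{2\kappa-2}a_g(l/p^2).
\]
Since $\mathcal H$ has finite dimension, this formula shows that the bound just proved holds for a basis of $\mathcal H$. It also shows that, for squarefree $l$, we have $a_g(lt^2)=a_{g|T}(l)$ with $T=\prod_{p^e\|t}T_{p,e}$, where $T_{p,e}$ arises from $T(p^2)$ by $e$ steps of a three term recursion. The operators $T(p^2)$ with $p\nmid N$ are simultaneously diagonalizable. By the Shimura correspondence, each system of eigenvalues belongs to a cusp form of weight $2\kappa-1$, or has the form $\chi_1(p)+\chi_2(p)p^{2\kappa-2}$ for Dirichlet characters $\chi_1,\chi_2$. Hence Theorem~\ref{thm:bruin} gives the matrix of $T$ on $\mathcal H$ in expected polynomial time. Apply this to $Nm=lt^2$, where $l\le Nd$.
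\end{proof}

\begin{algorithm}\label{alg:fast}
Given $(m_i,\mu_i)\in\cI$, $1\le i\le r$, with $m_i>0$ in factored form, the following algorithm computes $\Rel\big(Z(m_1,\mu_1),\dots,Z(m_r,\mu_r)\big)$.
\begin{enumerate}[1:]
\item Compute the forms $\phi_j$ of Proposition~\ref{prop:forms}. Write $v(m,\mu)=(a_{\phi_j}(m,\mu))_j\in\ZZ^s$.
\item Compute the vectors $v(m_i,\mu_i)$ by Proposition~\ref{prop:coefficients}.
\item Find the least integer $B\ge1$ for which there are integers $c_i(m,\mu)$ with
\[
 v(m_i,\mu_i)=\sum_{0<m\le B,\ \mu}c_i(m,\mu)\,v(m,\mu)\qquad(1\le i\le r).
\]
\item By Theorem~\ref{thm:main}, compute the group $R$ of linear equivalences between the divisors $Z(m,\mu)$ with $0<m\le B$.
\item Return a basis of $\{b\in\ZZ^r:\sum b_ic_i\in R\}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By Proposition~\ref{prop:forms}, we have $Z(m_i,\mu_i)\sim\sum c_i(m,\mu)Z(m,\mu)$. So the output is correct. The subgroup of $\ZZ^s$ spanned by all $v(m,\mu)$ with $m>0$ is spanned by finitely many of them. Hence $B$ is bounded in terms of $\cL$, and Steps~1 and~4 take bounded time. The entries of $v(m_i,\mu_i)$ grow polynomially in $m_i$, so the linear algebra in Steps~3 and~5 takes polynomial time. Proposition~\ref{prop:coefficients} bounds the cost of Step~2.
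\end{proof}

\section{Special divisors and factoring}\label{sec:factoring}

Let $n\ge3$. The boundary of the Baily--Borel compactification of $X_\Gamma$ then has codimension at least two. So the degree of a special divisor with respect to $\omega$ depends only on its linear equivalence class. It is a rational number, proportional to the volume of the divisor. Siegel's formula for indefinite forms \cite{Si51} says that, for positive integers $m$,
\[
 \deg Z(m,0)=C\,m^{n/2}\prod_p\delta_p(m),\qquad
 \delta_p(m)=\lim_{a\to\infty}\frac{\#\{\lambda\in\cL/p^a\cL:Q(\lambda)\equiv-m\ (p^a)\}}{p^{a(n+1)}},
\]
with $C>0$ independent of $m$. Fix an integer $m_0>0$ with $Z(m_0,0)\ne0$.

\begin{lemma}\label{la:degree}
Let $N$ be coprime to $2m_0\det\cL$. There are $C_N\neq0$ and real numbers $x_p$ with $p^{-n}\le|x_p|\le1$ such that, for all $j\ge0$,
\[
 u_j:=N^{-nj}\deg Z(m_0N^{2j},0)=C_N\prod_{p^e\|N}\big(1+x_p\,p^{-enj}\big).
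\]
\end{lemma}

\begin{proof}
If $p\nmid N$, then $\delta_p(m_0N^{2j})=\delta_p(m_0)$. Let $p\mid N$. Separating primitive from imprimitive vectors gives
\[
 \delta_p(p^{2e}m_0)=\alpha+p^{-n}\delta_p(p^{2e-2}m_0)\qquad(e\ge1),
\]
where $p^{n+1}\alpha$ is the number of nonzero isotropic vectors in $\cL/p\cL$. Hence $\delta_p(p^{2e}m_0)=A(1+x_pp^{-ne})$, with $A=\alpha/(1-p^{-n})$ and $x_p=\delta_p(m_0)/A-1$. We insert the numbers of points on quadrics over $\mathbb F_p$, with a suitable sign $\chi=\pm1$. If $n=2s$, then
\[
 \delta_p(m_0)=1-\chi p^{-s-1},\qquad\alpha=(1-\chi p^{-s-1})(1+\chi p^{-s}),\qquad x_p=-\chi p^{-s}.
\]
If $n=2s-1$, then
\[
 \delta_p(m_0)=1+\chi p^{-s},\qquad\alpha=1-p^{-2s},\qquad x_p=\frac{\chi p^{-s}-p^{-n}}{1-\chi p^{-s}}.
\]
The bounds follow from $p\ge3$ and $s\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factoring}]
By Proposition~\ref{prop:forms}, finitely many divisors $Z(m,\mu)$ generate the classes of all of them. Fix such divisors and their degrees. The linear equivalences between them and $Z(m_0N^{2j},0)$ determine $u_j$. So $u_j$ costs one query of size $O(j\log N)$.

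It suffices to find a proper divisor of an integer $N$ that is coprime to $2m_0\det\cL$ and has $\nu\ge2$ distinct prime factors. Indeed, the finitely many excluded primes are removed by trial division, and prime powers are recognized in polynomial time. Let $1=d_0<d_1<\cdots$ be the $2^\nu$ divisors $d$ of $N$ with $\gcd(d,N/d)=1$. By Lemma~\ref{la:degree},
\[
 u_j=C_N\sum_ic_i\,y_i^j,\qquad y_i=d_i^{-n},\qquad N^{-n}\le|c_i|\le1.
\]
As in \cite{Shu26}, we separate a short initial group of terms from the rest. One of $d_1,\dots,d_{\nu+1}$ is not a prime power, so $d_{\nu+1}>d_1^2\ge2d_1$. Hence $d_{h+1}/d_h\ge2^{1/\nu}$ for some $h$ with $1\le h\le\nu\le\log_2N$. For $J\ge0$, the Cauchy--Binet formula gives
\[
 H(X):=\det\big(Xu_{J+a+b}-u_{J+a+b+1}\big)_{0\le a,b\le h}=C_N^{h+1}\sum_{\#T=h+1}w_T\prod_{i\in T}(X-y_i),
\]
where
\[
 w_T=\prod_{i\in T}c_i\,y_i^J\prod_{i,i'\in T,\ i<i'}(y_i-y_{i'})^2.
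\]
The numbers $N^ny_i$ are distinct integers, so $N^{-n}\le|y_i-y_{i'}|\le1$. With $T_0=\{0,\dots,h\}$, we obtain
\[
 \sum_{T\ne T_0}|w_T/w_{T_0}|\le N^{h+1}\,N^{n(h+1)^2}\,2^{-J/\nu}.
\]
The coefficients of each product $\prod_{i\in T}(X-y_i)$ lie in $N^{-n(h+1)}\ZZ$ and are bounded by $2^{h+1}$. Take $J=c\lceil\log_2N\rceil^4$ with a large integer $c$ that depends only on $n$. Dividing $H$ by its leading coefficient and rounding the coefficients to $N^{-n(h+1)}\ZZ$ then gives exactly $\prod_{i\le h}(X-y_i)$. Rational roots can be found in polynomial time, and the root $y_1$ yields the proper divisor $d_1$. Since we do not know $h$, we try all $h\le\log_2N$ and test the results by division.

The last assertion of the theorem follows from this reduction and Theorem~\ref{thm:fast}.
\end{proof}

\end{document}
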